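\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage[text={6.8in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\q}{\mathsf q}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\title{Irreducible $A_1$ Subgroups of Exceptional Groups\\
via Nilpotent Elements and Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomas classified the subgroups of type $A_1$ of an exceptional algebraic
group that lie in no proper parabolic subgroup. We give a short proof of this
classification in all characteristics. It rests on a tensor product theorem
for homomorphisms from $\mathrm{SL}_2$ that remains valid at bad primes, and
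on a Sylow argument in the centraliser of the subgroup. Neither the
classification of maximal subgroups nor any comparison of composition factors
is needed.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $K$
of characteristic $p$. In the terminology of Serre \cite{Se}, a closed subgroup
is \emph{$G$-irreducible} when no proper parabolic subgroup contains it. It is
\emph{$G$-completely reducible} (\emph{$G$-cr}) when each parabolic subgroup
containing it has a Levi factor containing it. The same terms apply to
subalgebras of $\g=\Lie(G)$.

For $G$ simple of exceptional type, the irreducible $A_1$ subgroups can be
extracted from the work of Lawther and Testerman \cite{LaT} when $p>7$. Small
primes were studied in \cite{LT} and \cite{Am}, and Thomas \cite{Th16} completed
the classification. His proof, on which \cite{Th20} also depends, goes through
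the maximal connected subgroups found by Liebeck and Seitz \cite{LS04}. It tests
each candidate against the Levi subgroups by means of composition factors, and
settles the remaining cases individually, one of them by computer. We give a
different proof of his theorem.

\begin{theorem}\label{main}
Let $G$ be a simple algebraic group of exceptional type. The subgroups in
Tables \ref{tG2} to \ref{tE8} are $G$-irreducible, and every $G$-irreducible
subgroup of type $A_1$ lies in exactly one of the conjugacy classes listed
there.
\end{theorem}

The rows carry the ID numbers of \cite{Th16}. That paper picks class
representatives by inequalities between field twists, whereas we state the
identifications themselves. The inequalities in its arXiv version need slight
amendment. For instance, rows 22 and 28 for $E_8$ there allow two $D_4$ factors
to carry the same twists, and we shall see that such subgroups are reducible.

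Our main tool holds for every semisimple group. Let $p>0$, let
$H=\mathrm{SL}_2$ and let $F$ be its Frobenius endomorphism. Call a homomorphism
$\rho\colon H\to G$ \emph{basic} if the image of $d\rho$ is $G$-cr and has the
same centraliser in $G$ as $\rho(H)$. Write $C_\rho$ for this centraliser.

\begin{theorem}\label{fact}
Let $G$ be semisimple and $p>0$.
\begin{enumerate}
\item[(i)] A homomorphism $\phi\colon H\to G$ is $G$-irreducible if and only if
$\phi=\prod_{i\ge0}\rho_i\circ F^i$, where the $\rho_i$ are commuting basic
homomorphisms, almost all trivial, whose images generate a $G$-irreducible
subgroup. The \emph{factors} $\rho_i$ are determined by $\phi$.
\item[(ii)] Let $\rho$ be basic and $\psi\colon H\to C_\rho^\circ$. Then
$\phi=\rho\cdot(\psi\circ F)$ is $G$-irreducible if and only if $C_\rho^\circ$
is semisimple and $\psi$ is $C_\rho^\circ$-irreducible. In that case the
factors of $\psi$ are $\rho_1,\rho_2,\dots$. An element of $G$ conjugates $\phi$
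to $\rho\cdot(\psi'\circ F)$ if and only if it lies in $C_\rho$ and conjugates
$\psi$ to $\psi'$.
\item[(iii)] The classes of basic homomorphisms correspond bijectively to the
Bala--Carter labels $(L,\lambda)$ for which the distinguished cocharacter
$\lambda$ has all its weights on $\Lie(L)$ at most $2p-2$.
\end{enumerate}
\end{theorem}

In good characteristic the factorisation in (i) is due to Liebeck and Seitz
\cite{LS03}, who used maximal subgroups. McNinch and Testerman \cite{MT}
reproved it in very good characteristic, with a converse for large $p$. The idea
of combining complete reducibility of the Lie algebra with associated
cocharacters is theirs, and Section \ref{sfact} builds on it. A version for bad
primes is deduced from the classification in \cite{Th20}. Here we treat bad
primes directly and run the deduction in the opposite direction.

For $p=2$, Theorem \ref{fact}(ii) gives the classification at once. For odd $p$
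we split according to the parity of $|C_G(X)|$, where $X$ is the subgroup in
question. If this is odd, Theorem \ref{fact} leaves very few possibilities. If
it is even, $X$ lies in an involution centraliser, and we show that triality
accounts for all reducibility and all fusion. Triality is already used to
identify subgroups in \cite{Th16}, and finite groups with irreducible
centralisers are studied in \cite{LTh}. The only case-by-case information we
import concerns nilpotent classes, involution centralisers and subsystem
subgroups. It includes the published, computer-generated Jordan block tables of
\cite{St}.

\section{Notation}\label{snot}

Centralisers are taken with their reduced structure. For a cocharacter $\lambda$
we write $\g(\lambda,j)$ for its weight spaces and $P(\lambda)$ for its
parabolic subgroup. The \emph{height} of $\lambda$ is its largest weight on
$\g$. We call $\lambda$ \emph{distinguished} if it has the weighted diagram of a
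distinguished nilpotent class over $\mathbb C$. All its weights on $\g$ are then
even.

For $\phi\colon H\to G$, let $\lambda_\phi$ be the restriction to the diagonal
torus and $\s_\phi$ the image of $d\phi$. Let $e_\phi,f_\phi$ be the images of
the standard nilpotent generators of $\Lie(H)$. Classes of $A_1$ subgroups
correspond to classes of homomorphisms with $d\phi\ne0$. Central isogenies
affect neither irreducibility nor conjugacy. If $p=0$, read $p=\infty$ and take
all twists to be $0$. Every homomorphism is then basic, and the classical theory
of $\mathfrak{sl}_2$-triples replaces Section \ref{sfact}.

We write $n^{[r]}$ for the $r$th Frobenius twist of the irreducible $H$-module
of highest weight $n$. The symbol $\q$ stands for $1^{[r]}\ot1^{[s]}$. When
$p=2$, the symbol $N_k$ denotes the natural module of $D_{k+1}$ restricted to a
diagonal subgroup of $B_1^k\le B_k<D_{k+1}$ with distinct twists. Thus
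$N_k=0|(2^{[r_1]}+\dots+2^{[r_k]})|0$, and $N_1=1^{[r]}\ot1^{[r]}$.

The tables have three kinds of row. In each row the least twist is $0$.

\emph{Modules.} Most rows give a subgroup $M$ and the action of $X$ on the
natural module of each simple factor of $M$. Each positive integer $n$ carries
its own twist, usually suppressed. We require $p>n$ unless the row is marked
$p=2$. In each module, the tensor factors of a summand have distinct twists and
the summands are pairwise non-isomorphic. As an exception, for odd $p$ a summand
$\q$ may have equal twists, and then counts as the two summands $2^{[r]}+0$. Two
choices of twists give the same class when the modules are isomorphic. A natural
$D_n$-module that is a direct sum of irreducibles of even dimension stands for
two classes. Any departure from these rules is stated in the last column.

\emph{Twist functions.} The factors of $A_1^8<E_8$ are indexed by $\mathbb F_2^3$
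and those of $A_1^7<E_7$ by $\mathbb F_2^3\setminus\{0\}$. The normalisers induce
$\mathrm{AGL}_3(2)$ and $\mathrm{GL}_3(2)$ on the factors \cite{Ca}. A diagonal
subgroup is given by a function $f$ assigning a twist to each point. In these
rows the only condition is
\begin{equation}\tag{$*$}
\text{no four distinct points with $w+x=y+z$ have $f(w)=f(x)$ and $f(y)=f(z)$.}
\end{equation}

\emph{Labels.} A bracketed list of Bala--Carter labels denotes an irreducible
commuting product of basic homomorphisms with those labels, whose centraliser in
the adjoint group has odd order. The proofs construct this product and show that
it is unique up to conjugacy. The subgroup $X$ is diagonal in it with distinct
twists, and twists on equal labels are unordered. In these rows $M$ merely
records the overgroup used in \cite{Th16}.

\section{Preliminaries}

\begin{lem}[{\cite[Theorem 1 and \S2]{Mc07}}]\label{cr}
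Let $\s$ be a subalgebra of $\g$. If a $G$-irreducible subgroup normalises $\s$,
then $\s$ is $G$-cr. If $\s$ is $G$-cr, then a basis of $\s$ has closed
$G$-orbit, so $C_G(\s)$ is reductive. If $\s\subseteq\Lie(L)$ for a Levi
subgroup $L$, then $\s$ is $G$-cr if and only if it is $L$-cr.
\end{lem}

The next statement is the standard consequence of describing parabolic subgroups
as stabilisers of totally singular subspaces; see \cite[Lemma 2.2]{LT}.

\begin{lem}\label{class}
Let $M$ be classical with natural module $V$, taken modulo its radical for $B_n$
when $p=2$. A homomorphism $H\to M$ is $M$-irreducible exactly in the following
cases.
\begin{enumerate}
\item[(i)] $M=A_n$ and $V$ is irreducible.
\item[(ii)] $M=B_n,C_n$ or $D_n$, and $V$ is an orthogonal sum of pairwise
non-isomorphic non-degenerate irreducible modules.
\item[(iii)] $M=D_n$, $p=2$, and $V$ is the orthogonal sum of one $N_k$ and a
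module as in {\rm(ii)}.
\end{enumerate}
The module determines the $M$-class, except that for $D_n$ a direct sum of
irreducibles of even dimension gives two classes.
\end{lem}

For odd $p$, Steinberg's theorem shows that the irreducible orthogonal
$H$-modules of dimension at most $16$ are, with twists suppressed,
\begin{equation}\label{orth}
0,\,2,\,4,\dots,14,\quad 1\ot1,\ \ 3\ot1,\ \ 2\ot2,\ \ 5\ot1,\ \ 2\ot1\ot1,\ \
4\ot2,\ \ 7\ot1,\ \ 3\ot3,\ \ 1\ot1\ot1\ot1 .
\end{equation}

Let $e\neq0$ be nilpotent. A cocharacter $\tau$ is \emph{associated} to $e$ if
$e\in\g(\tau,2)$ and $\tau$ maps into $C_G(S)'$ for some maximal torus $S$ of
$C_G(e)$. In that case $S$ and $\tau$ generate a maximal torus of $N_G(Ke)$, and
each maximal torus of $N_G(Ke)$ has exactly one associated cocharacter; see
\cite[5.3]{Ja}. This needs no hypothesis on $p$.

\begin{lem}\label{nil}
Let $G$ be simple, and suppose that $p$ is good or $G$ is exceptional. Let
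$e\ne0$ satisfy $e^{[p]}=0$. Then $e$ has an associated cocharacter $\tau$, the
height of $\tau$ is less than $2p$, and $\ad e$ is injective on $\g(\tau,j)$ for
all $j\le-3$.
\end{lem}

\begin{proof}
Only root spaces are involved, so the isogeny type is irrelevant and we may use
$\mathrm{GL}_n$ in type $A$. For good $p$, the cocharacter $\tau$ exists and
$\ker\ad e\subseteq\Lie P(\tau)$ by \cite[5.3, 5.8]{Ja}, and the height is at
most $2p-2$ by \cite[Proposition 30]{Mc05}.

Let $p$ be bad. By the classification of nilpotent classes
\cite[Theorem 9.1, Tables 22.1.1--22.1.5]{LS12} and their adjoint Jordan blocks
\cite{St}, the classes with $e^{[p]}=0$ are as follows.
\begin{enumerate}
\item[(a)] $e$ is distinguished in a Levi subgroup $L$. Each simple factor of $L$
is either $A_n$ with $n<p$, where $e$ is regular, or $D_4$ with $p=5$, where $e$
has type $D_4(a_1)$.
\item[(b)] $e=e_\beta+e_{\alpha+\beta}$ or $e_\beta+e_{2\alpha+\beta}$ is
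distinguished in $G_2$ with $p=3$, or $e=e_\beta+e_{\alpha+\beta}$ is
distinguished in $B_2<F_4$ with $p=2$. Here $\alpha$ and $\beta$ are the short
and long simple roots.
\end{enumerate}
In (a), $p$ is good for $L$, which provides $\tau$. The weighted diagrams show
that its height is at most $3,5,9$ for $p=2,3,5$ respectively. In (b), take
$\tau$ with values $0,2$ on $\alpha,\beta$. Its height is $4$ in $G_2$ and $2$
in $F_4$. It remains to prove injectivity.

Let $p=2$. Only case (a) with $j=-3$ arises. There is $f\in\g(\tau,-2)$ with
$[e,f]=d\tau(1)$. If $e$ kills $v\in\g(\tau,-3)$, then so does $[e,f]$, because
$[f,v]\in\g(\tau,-5)=0$. Hence $3v=0$, so $v=0$.

Let $(G,p)=(G_2,3)$. Then $e$ is a short root element and $j=-3$, or $e$ is as in
(b) and $j=-4$. In both cases $\g(\tau,j)$ is spanned by long root vectors, and
injectivity holds because the structure constants involved are $\pm1$.

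In the remaining cases (a) holds and $p$ is odd. Choose $\sigma\colon H\to L$
with $e_\sigma=e$ and $\lambda_\sigma=\tau$, acting as $n$ on the natural module
of each $A_n$ and as $4+2$ on the $8$-dimensional modules of $D_4$. The good case
deals with $\Lie(L)$. By \cite{ABS}, every other weight space of $Z(L)^\circ$ on
$\g$ is a tensor product of $8$-dimensional $D_4$-modules, exterior powers of
natural modules and, in $F_4$, symmetric squares of natural modules. These powers
have degree less than $p$, so the weight space is a tilting $H$-module. Consider
a summand $T(m)$, where necessarily $m<2p$. If $m<p$, the kernel of $e$ on it has
weight $m$. Otherwise $T(m)$ is free over $K[e]/(e^p)$. The kernel is then
$e^{p-1}T(m)$, whose weights are at least $2p-2-m\ge-1$.
\end{proof}

\begin{lem}\label{rigid}
If $\lambda_\phi$ has height less than $2p$, then $\phi$ is determined by
$\lambda_\phi$ and $e_\phi$.
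\end{lem}

\begin{proof}
Let $\phi'$ have the same data, and put $c(x)=\phi(x)\phi'(x)^{-1}$. Let $u(t)$
be the upper unitriangular subgroup of $H$. The two homomorphisms agree on its
Frobenius kernel, so $c(u(t))\in R_u(P(\lambda_\phi))$ is a polynomial function of
$t^p$. By torus equivariance, a root coordinate of weight $j$ is homogeneous of
degree $j/2$ in $t$. As $0<j/2<p$, every coordinate vanishes. So $\phi$ and
$\phi'$ agree on a Borel subgroup, and $c$ factors through $\mathbb P^1$. Since
$G$ is affine, $c=1$.
\end{proof}

\section{Proof of Theorem \ref{fact}: basic homomorphisms}\label{sfact}

Let $G$ be semisimple and $p>0$. We begin with two observations. First, by the
definition of complete reducibility,
\begin{equation}\label{par}
\text{if $\rho$ is basic and $\s_\rho\subseteq\Lie(P)$, then $P=P(\mu)$ for a
cocharacter $\mu$ of $C_\rho$, so $\rho(H)\le P$.}
\end{equation}
Second, if $\sigma$ and $\psi\ne1$ are commuting homomorphisms $H\to G$, then
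\begin{equation}\label{ht}
\text{the cocharacter of $\sigma\cdot(\psi\circ F^k)$ has height at least $2p^k$.}
\end{equation}
Indeed, some $\g(\lambda_\psi,j)$ with $j\ge2$ is non-zero. It is a
$\sigma(H)$-module, so it has a non-negative $\lambda_\sigma$-weight.

\begin{lem}\label{split}
If $\s_\phi$ is $G$-cr, there is a unique basic $\rho$ with $d\rho=d\phi$.
Moreover $\phi=\rho\cdot(\psi\circ F)$ for some $\psi\colon H\to C_\rho^\circ$.
\end{lem}

\begin{proof}
The group $C=C_G(\s_\phi)$ is reductive and normalised by $\phi(H)$. So $H$ acts
on $C^\circ$ through a homomorphism to the adjoint group of $C^\circ$. Since
$C^\circ$ fixes $d\phi$, the Frobenius kernel of $H$ acts trivially, and this
homomorphism factors through $F$. As $H$ is simply connected, it lifts to
$\psi\circ F$ with $\psi\colon H\to C^\circ$. Then
$\rho(x)=\phi(x)\psi(F(x))^{-1}$ centralises $C^\circ$. Hence $\rho$ is a
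homomorphism, and $d\rho=d\phi$.

Suppose that $\rho'$ also centralises $C^\circ$ and has differential $d\phi$.
Then $\rho(x)$ and $\rho'(x)$ act in the same way on $\s_\phi$, so
$x\mapsto\rho(x)^{-1}\rho'(x)$ is a morphism $H\to Z(C^\circ)$. The target is
diagonalisable and the units of $K[H]$ are constant, so $\rho'=\rho$. Taking
$\rho'$ to be a $C$-conjugate of $\rho$ shows that $C$ centralises $\rho$. Thus
$\rho$ is basic, and it is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}(i) and (ii)]
Let $\phi$ be irreducible. Suppose that
$\phi=\prod_{i<k}(\rho_i\circ F^i)\cdot(\psi_k\circ F^k)$ with commuting terms and
basic $\rho_i$; for $k=0$ take $\psi_0=\phi$. Then $\phi(H)$ normalises
$\s_{\psi_k}$, so Lemmas \ref{cr} and \ref{split} give
$\psi_k=\rho_k\cdot(\psi_{k+1}\circ F)$. The earlier $\rho_i$ centralise
$\s_{\psi_k}$, hence $\rho_k$, hence $\psi_{k+1}$. By \eqref{ht} the process
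stops. The factors are unique, because $d\phi$ determines $\rho_0$ and we can
cancel it and repeat. Conversely, let $P$ be a parabolic subgroup containing the
image of $\prod\rho_i\circ F^i$. Then $P$ contains $\rho_0(H)$ by \eqref{par},
and by repetition it contains every $\rho_i(H)$. This proves (i).

By \eqref{par}, the parabolic subgroups containing the image of
$\rho\cdot(\psi\circ F)$ are the $P(\mu)$ that contain $\psi(H)$, with $\mu$ a
cocharacter of $C_\rho$. This gives the criterion in (ii). When it holds,
$\s_{\rho_i}$ is $C_\rho^\circ$-cr for $i\ge1$ by Lemma \ref{cr}, so $\rho_i$ is
basic in $C_\rho^\circ$. The statement on conjugacy follows from the uniqueness
of $\rho$.
\end{proof}

\begin{prop}\label{dist}
The subalgebra $\s_\phi$ is $G$-irreducible if and only if $\lambda_\phi$ is
distinguished of height at most $2p-2$. In that case $e_\phi$ is distinguished.
Each such cocharacter arises from exactly one class of homomorphisms.
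\end{prop}

\begin{proof}
We may assume that $G$ is simple. Write $\lambda,e,f$ for
$\lambda_\phi,e_\phi,f_\phi$, and suppose that $\s_\phi$ is irreducible.

We first exclude $B_n,C_n$ ($n\ge2$) and $D_n$ ($n\ge4$) when $p=2$. Split the
natural module, of dimension $2n+1$ for $B_n$, as $V_0\perp V_1$ according to the
parity of the weights. In the symplectic case $V_0=0$, since otherwise $\s_\phi$
kills a non-zero vector. So $V$ is a direct sum of $n\ge2$ copies of the natural
$\mathfrak{sl}_2$-module, and has an isotropic submodule. In the orthogonal case
$V_1=0$, since a vector $w$ of highest weight in $V_1$ would give a totally
singular submodule $\langle w,fw\rangle$. So $V$ is a module for
$K[e,f]/(e^2,f^2)$. Its socle contains no non-zero singular vector and is
therefore a line, which forces $\dim V\le4$. Both cases are impossible.

Thus Lemma \ref{nil} applies. Choose $\tau$ associated to $e$ in a maximal torus
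of $N_G(Ke)$ containing the image of $\lambda$. Write $f=\sum f_j$ with
$f_j\in\g(\tau,j)$. Since $[e,f]=d\lambda(1)\in\g(\tau,0)$, we have $[e,f_j]=0$
for $j\ne-2$. Hence $f_j=0$ for $j\le-3$. Therefore $e$ and $f$ lie in
$\Lie P(\tau-\lambda)$, and irreducibility gives $\lambda=\tau$.

In particular $\lambda$ has height less than $2p$. By Lemma \ref{rigid}, the
stabiliser of $e$ in $C_G(\lambda)$ is $C_G(\phi(H))$, which is finite. So $e$ is
distinguished and $\dim\g(\lambda,0)\le\dim\g(\lambda,2)$. Now consider the same
grading over $\mathbb C$. There $C_G(\lambda)$ has a dense orbit in degree $2$,
so the two dimensions are equal. For $x$ in that orbit, $\ad x$ is bijective from
degree $0$ to degree $2$, and dually from degree $-2$ to degree $0$. Thus $x$ and
$d\lambda(1)$ extend to an $\mathfrak{sl}_2$-triple with trivial centraliser.
Hence $\lambda$ is distinguished. Being even, it has height at most $2p-2$.
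Returning to $K$, the equality of dimensions shows that $e$ has a dense
$C_G(\lambda)$-orbit in $\g(\lambda,2)$. By Lemma \ref{rigid}, $\lambda$
determines the class of $\phi$.

Conversely, let $\lambda_\phi$ be distinguished of height at most $2p-2$. Take a
parabolic subgroup minimal subject to containing $\phi(H)$, and project $\phi$ to
a Levi factor $L$ containing the image of $\lambda_\phi$. The projection is
$L'$-irreducible and has the same cocharacter. By Theorem \ref{fact}(i) and
\eqref{ht} it is basic in $L'$, so by \eqref{par} its differential is
$L'$-irreducible. Therefore $\lambda_\phi$ is distinguished in $L'$. Over
$\mathbb C$ a weighted diagram determines its class, so $L=G$ and $\s_\phi$ is
irreducible.

Finally we prove existence. For good $p$, a distinguished $\lambda$ is associated
to some $e$ by the Bala--Carter--Pommerening theorem, and
$e^{[p]}\in\g(\lambda,2p)=0$. A homomorphism with these data exists by
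\cite[Theorem 47]{Mc05}. A distinguished cocharacter has height at least $4$
unless $G=A_1$, at least $6$ in $F_4$, and at least $10$ in $E_n$. So the only
case with $p$ bad is $G_2(a_1)$ with $p=3$, and there we take the untwisted
diagonal of $A_1\tilde A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}(iii)]
Let $\rho$ be basic, let $S$ be a maximal torus of $C_\rho$ and put $L=C_G(S)$.
Then $\s_\rho$ is $L'$-irreducible by Lemma \ref{cr}, and $L$ is unique up to
$C_\rho$-conjugacy. Conversely, suppose that $\phi\colon H\to L'$ has
$L'$-irreducible differential. Then $\s_\phi$ is $G$-cr and $Z(L)^\circ$ is a
maximal torus of its centraliser. The homomorphism $\psi$ of Lemma \ref{split}
centralises this torus, so it is trivial and $\phi$ is basic. Now apply
Proposition \ref{dist} to $L'$.
\end{proof}

\begin{lem}\label{cent}
Let $G$ be exceptional, $\rho\ne1$ basic and $e=e_\rho$. Then
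$C_\rho\cong C_G(e)/R_u(C_G(e))$.
\end{lem}

\begin{proof}
The cocharacter $\lambda=\lambda_\rho$ is associated to $e$, so
$C_\rho=C_G(e)\cap C_G(\lambda)$ by Lemmas \ref{nil} and \ref{rigid}. Put
$N=N_G(Ke)$. A maximal torus of $N$ has only one associated cocharacter, so
$\lambda$ is fixed by the Weyl group of $N$. It is therefore central in
$N/R_u(N)$. Hence $C_\rho$ maps onto $C_G(e)/R_u(C_G(e))$ with connected
unipotent kernel. The kernel is trivial because $C_\rho$ is reductive.
\end{proof}

We may therefore read the groups $C_\rho$ from
\cite[Tables 22.1.1--22.1.5]{LS12}, and do so without further comment.

\section{Strategy for the proof of Theorem \ref{main}}\label{sstrat}

From now on $G$ is exceptional and adjoint. Theorem \ref{main} is the union of
Theorems \ref{G2} to \ref{E8}, which we prove in that order. Each proof has three
cases: $p=2$; $p$ odd with $|C_G(X)|$ even; and $p$ odd with $|C_G(X)|$ odd. The
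centraliser of an irreducible $X$ is finite by \cite[Lemma 2.1]{LT}. This section
gives the method for each case.

\subsection{Triality}\label{stri}

Consider the subsystem subgroups
\begin{equation}\label{JM}
(G,M,J)=(F_4,B_4,D_4),\quad(E_7,A_1D_6,A_1^3D_4),\quad(E_8,D_8,D_4^2).
\end{equation}
The group $N_G(J)$ induces $S_3$ by simultaneous graph automorphisms on the
$D_4$ factors. In $E_7$ this $S_3$ also permutes the three $A_1$ factors
naturally \cite{Ca}. A \emph{move} on a subgroup of $M$ consists of conjugating
it into $J$ by an element of $M$, and then applying an element of $N_G(J)$. The
first step amounts to choosing a non-degenerate $8$-dimensional summand of the
natural orthogonal module.

By Lemma \ref{class}, an irreducible $A_1$ of $D_4$ acts on the three
$8$-dimensional modules, in some order, in one of these ways:
\begin{enumerate}
\item[(I)] as $6^{[r]}+0$ on all three;
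\item[(II)] as $4^{[r]}+2^{[s]}$, $3^{[r]}\ot1^{[s]}$, $3^{[r]}\ot1^{[s]}$, where
all three are $4^{[r]}+2^{[r]}$ if $r=s$;
\item[(III)] as $\q+\q$, with four twists paired in the three possible ways;
\item[(IV)] as $N_3$, $1\ot1\ot1$, $1\ot1\ot1$, where $p=2$.
\end{enumerate}
This describes the effect of every move.

\subsection{Characteristic two}\label{stwo}

Here the basic homomorphisms are the untwisted diagonals of the Levi subgroups of
type $A_1^k$, and each $C_\rho$ is connected. Theorem \ref{fact}(ii) lists the
irreducible classes, without repetition, as pairs $(\rho,\psi)$ with $\rho\ne1$.
The possible $\psi$ come from Lemma \ref{class} or from an earlier table. All
that remains is to name the row to which each pair belongs.

Apart from row 8 for $E_8$, each row for $F_4,E_7,E_8$ consists of diagonal
subgroups of a product with two kinds of factor. A summand $\q$ gives two long
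root subgroups, denoted $a$. A summand $2$, $N_k$ or $1\ot1\ot1$ gives one, $k$
or three subgroups conjugate to $B_1$, denoted $b$. We write $a_0$ for the first
factor of $A_1D_6$. Let $Z$ be the set of factors with twist $0$. Then $\rho$ is
the diagonal of $Z$, and $\psi\circ F$ is the diagonal of the other factors.

In $E_7$ and $E_8$ we identify $(\rho,\psi)$ as follows. If $Z$ is a single root
subgroup, $C_\rho$ is the subsystem subgroup $D_6$ or $E_7$. Otherwise, after
moves, $\rho$ acts on the natural $D_n$-module as the sum of $N_1$, of $2k$ copies
of $1$, and of trivial modules. Here $N_1$ comes from a factor $b$ or from both
factors of one $\q$. The other factors in $D_n$ then lie in the centralising
subgroup $C_kB_{n-2-2k}$. Together with $a_0$, if that is present and not in $Z$,
this has maximal rank in $C_\rho$. The only proper inclusions that arise are
$B_4<F_4$ and $C_jB_2<C_{j+2}$. In the latter $B_2$ acts by its spin module, which
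turns $\q$ into $1+1$ and $2+2$ into $\q$.

We record the outcome as a list of all possible $\psi$, each followed by (row,
$Z$). Every $Z$ permitted in a row appears exactly once. The conditions and
identifications on the non-zero twists of that row are those that Lemma
\ref{class}, or the earlier table, imposes on $\psi$. This is visible directly
except for the two rows given by twist functions, where we spell it out.

\subsection{Centralisers of even order}

Let $p$ be odd. The connected centralisers of involutions are $A_1\tilde A_1$ in
$G_2$; $B_4$ and $A_1C_3$ in $F_4$; $A_1A_5$ and $D_5T_1$ in $E_6$; $A_1D_6$,
$A_7$ and $E_6T_1$ in $E_7$; and $D_8$ and $A_1E_7$ in $E_8$. The full
centraliser is connected except for $A_7$ and $E_6T_1$ \cite[Table 4.3.1]{GLS}.

\begin{lem}\label{inv}
Let $t$ be an involution with $M=C_G(t)$ connected and semisimple, and let $X$ be
an $M$-irreducible $A_1$.
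\begin{enumerate}
\item[(i)] If $X$ is $G$-reducible, there is an involution $s\in C_M(X)$ such that
$st$ is conjugate to $t$ and a non-trivial torus of $C_G(s)$ centralises $X$.
\item[(ii)] Suppose that $t$ is the only involution of $C_M(X)$. Then $X$ is
$G$-irreducible, all involutions of $C_G(X)$ are conjugate in $C_G(X)$, and every
$G$-conjugate of $X$ in $M$ is $M$-conjugate to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
A subgroup of the connected centraliser of a linearly reductive group is
completely reducible there if and only if it is $G$-cr
\cite[Corollary 3.21]{BMR}. So $X$ is $G$-cr. If it is reducible, then
$D=C_G(X)^\circ$ is reductive and non-trivial. As $t$ has finitely many fixed
points on $D$, the group $D$ is a torus inverted by $t$. Take $d\in D$ of order
$4$ and put $s=d^2$. Then $dtd^{-1}=st$, which proves (i).

In (ii), irreducibility follows from (i). Let $S$ be a Sylow $2$-subgroup of
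$C_G(X)$ containing $t$. An involution of $Z(S)$ lies in $M$, so it equals $t$.
Hence $S\le M$, and $t$ is the only involution of $S$. Sylow's theorem now makes
all involutions conjugate. If $gXg^{-1}\le M$, then $g^{-1}tg\in C_G(X)$, so we
can adjust $g$ by an element of $C_G(X)$ to centralise $t$.
\end{proof}

\begin{lem}\label{a7}
In $E_7$, an involution centralising an irreducible $A_1$ has centraliser
$A_1D_6$.
\end{lem}

\begin{proof}
Otherwise the subgroup lies in $A_7$ and is irreducible on the natural module. So
it lies in $C_4$, or it acts as $3\ot1$ and lies in $D_4$. This $C_4$ lies in a
Levi subgroup $E_6$, and the normaliser of this $D_4$ induces triality
\cite[Lemma 2.15 and its proof]{CLSS}. Triality turns $3\ot1$ into $4+2$, so the
subgroup is reducible in both cases.
\end{proof}

\begin{lem}\label{moves}
Let $(G,M,J)$ be as in \eqref{JM} and let $X$ be an $M$-irreducible $A_1$. Then
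$X$ is $G$-irreducible if and only if every subgroup obtained from it by one move
is $M$-irreducible. In that case every $G$-conjugate of $X$ in $M$ is obtained by
moves and $M$-conjugation.
\end{lem}

\begin{proof}
Write $M=C_G(t)$, and let $s\ne t$ be an involution in $C_M(X)$. Since
$C_M(s)^\circ$ is semisimple, $s$ acts on the natural orthogonal module with
eigenvalues $\pm1$. The dimension of the $(-1)$-eigenspace is divisible by $4$,
since otherwise $s^2=t$. So there are two possibilities. Either
$\langle s,t\rangle$ is the centre of an $M$-conjugate of $J$, whose three
involutions are permuted by triality. Or $G\ne E_7$ and $s,st$ are the central
involutions of two long root subgroups $A_1$, neither conjugate to $t$.

Consequently, if $s$ or $st$ is conjugate to $t$, then passing from $C_G(t)$ to
$C_G(s)$ is a move. The first assertion now follows from Lemma \ref{inv}(i).

Let $X$ be irreducible and let $S$ be a Sylow $2$-subgroup of $C_G(X)$ containing
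$t$. We claim that $Z(S)$ contains a $G$-conjugate $t_0$ of $t$. For $E_7$ this is
Lemma \ref{a7}. Otherwise, suppose that $z\in Z(S)$ is an involution not conjugate
to $t$. In $F_4$ we have $S\le C_{A_1C_3}(X)$, which is abelian by Lemma
\ref{class}, so we take $t_0=t$. In $E_8$ the group $S$ lies in the factor $E_7$
of $C_G(z)$, and $S\neq\langle z\rangle$. By Lemma \ref{a7}, a central subgroup of
order $2$ in $S/\langle z\rangle$ lifts to the centre of a subgroup $A_1^2D_6$.
This four-group is normal in $S$ and contains exactly one conjugate of $t$, which
proves the claim.

If $gXg^{-1}\le M$, we may assume by Sylow's theorem that $t'=g^{-1}tg$ lies in
$S$. Then $t_0$ commutes with both $t$ and $t'$, so two moves suffice.
\end{proof}

\subsection{Centralisers of odd order}\label{sodd}

Let $p$ be odd, and let $X$ be irreducible with $|C_G(X)|$ odd. Let $Y$ be the
product of the images of its factors. By Theorem \ref{fact}, $C_G(Y)=C_G(X)$, and
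every assignment of distinct twists to these factors gives an irreducible
subgroup. It therefore suffices to classify the products $Y$ and the permutations
of their factors induced by $G$. We may treat any factor $\rho$ as the first one.

The element $\rho(-1)$ centralises $Y$, so it is trivial and the label of $\rho$
is even. The other factors form an irreducible product in $C_\rho^\circ$ whose
centraliser in $C_\rho$ has odd order. We call such a product a \emph{completion}
of $\rho$. There is no completion in the following cases.
\begin{enumerate}
\item[(A)] $C_\rho^\circ$ is not semisimple.
\item[(B)] An involution centralises $\rho(H)C_\rho^\circ$.
\item[(C)] $|C_\rho/C_\rho^\circ|$ is even, and $C_\rho^\circ$ is trivial or simple
of type $A_n$, $G_2$ or $E_6$.
\end{enumerate}
In case (C), every automorphism of $C_\rho^\circ$ fixes each class of irreducible
homomorphisms $\psi$, so the centraliser of $\psi$ maps onto
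$C_\rho/C_\rho^\circ$. For $A_n$ this holds because irreducible $H$-modules are
self-dual. For $G_2$ it is clear, and for $E_6$ it is part of Theorem \ref{E6}.

\section{Proof of Theorem \ref{G2}: $G_2$-irreducible $A_1$ subgroups}

\begin{theorem}\label{G2}
Table \ref{tG2} lists the classes of irreducible $A_1$ subgroups of $G_2$, each
exactly once.
\end{theorem}

\begin{longtable}{llll}
\caption{$G=G_2$\label{tG2}}\\ \hline
ID & $M$ & $X$ & Conditions\\ \hline
1 & $A_1\tilde A_1$ & $(1,1)$ & distinct twists\\
2 & & $(1,1)$ & equal twists, $p\ge3$\\
3 & $A_1$ & $[G_2]$ & $p\ge7$\\ \hline
\end{longtable}

\begin{proof}
For $p=2$, the image of $\rho$ is one factor of $A_1\tilde A_1$ and $C_\rho$ is
the other. This gives row 1. For odd $p$, Lemma \ref{inv}(ii) applies to every
diagonal subgroup of $A_1\tilde A_1$, giving rows 1 and 2. The non-trivial even
labels are $G_2(a_1)$, which lies in $A_1\tilde A_1$ and is excluded by (B), and
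$G_2$, which gives row 3.
\end{proof}

\section{Proof of Theorem \ref{F4}: $F_4$-irreducible $A_1$ subgroups}

\begin{theorem}\label{F4}
Table \ref{tF4} lists the classes of irreducible $A_1$ subgroups of $F_4$, each
exactly once.
\end{theorem}

\begin{longtable}{llll}
\caption{$G=F_4$\label{tF4}}\\ \hline
ID & $M$ & $X$ & Conditions\\ \hline
1 & $B_4$ & $\q+\q+0$ & four distinct twists, up to $S_4$\\
2 & & $2+2+\q$ & $p=2$\\
3 & & $2+2+2+2$ & $p=2$\\
4 & & $2+2+2$ & \\
5 & & $2\ot2$ & \\
6 & & $4+\q$ & \\
7 & & $8$ & \\
8 & $A_1C_3$ & $(1,5)$ & \\
9 & & $(1,2\ot1)$ & \\
10 & $A_1$ & $[F_4]$ & $p\ge13$\\
11 & $A_1G_2$ & $[\tilde A_2,B_3]$ & $p\ge7$\\ \hline
\end{longtable}

\begin{proof}
For $p=2$ the list of Section \ref{stwo} is as follows. In its first line the
other factors lie in $A_1B_2<C_3$.
\[
\begin{array}{lll}
\rho & C_\rho & \psi\ (\text{row},Z)\\ \hline
A_1 & C_3 & 1+1+1\ (1,a);\quad 1+\q\ (2,a)\\
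\tilde A_1 & B_3 & 2+2+2\ (3,b);\quad 2+\q\ (2,b)\\
A_1+\tilde A_1 & A_1\tilde A_1 & (1,1)\ (2,ab)
\end{array}
\]

Let $p$ be odd and $X\le B_4$. By \eqref{orth}, the natural module is
$3\ot1+0$ or has the shape of one of rows 1 and 4--7. Moves exist only when there
is a trivial summand. Type (II) identifies $3\ot1+0$ with $4+2+0$, which is in
row 6. Type (III) permutes the four twists of $\q+\q+0$, and all three pairings
are $B_4$-irreducible exactly when the twists are distinct. Lemma \ref{moves} now
gives rows 1 and 4--7.

Let $X\le A_1C_3$. If $X$ is reducible on the $6$-dimensional module, then
$X\le A_1^2C_2<B_4$. Otherwise Lemma \ref{inv}(ii) applies and gives rows 8 and 9.

Finally let $|C_G(X)|$ be odd. The even labels $A_2$ and $F_4(a_i)$ are excluded
by (C). There remain $F_4$, $\tilde A_2$ and $B_3$, with $C_\rho=1$, $G_2$ and
$A_1$. The first gives row 10. By Theorem \ref{G2}, the only completion of
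$\tilde A_2$ is the principal $A_1$ of $G_2<B_3=C_G(\lambda_\rho)'$, which has
label $B_3$. This gives row 11, and accounts for the only possible completion of
$B_3$.
\end{proof}

\section{Proof of Theorem \ref{E6}: $E_6$-irreducible $A_1$ subgroups}

\begin{theorem}\label{E6}
Table \ref{tE6} lists the classes of irreducible $A_1$ subgroups of $E_6$, each
exactly once. Every class is stable under a graph automorphism.
\end{theorem}

\begin{longtable}{llll}
\caption{$G=E_6$\label{tE6}}\\ \hline
ID & $M$ & $X$ & Conditions\\ \hline
1 & $A_1A_5$ & $(1,5)$ & \\
2 & & $(1,2\ot1)$ & \\
3 & $A_2^3$ & $[A_2,A_2,A_2]$ & $p\ge3$\\
4 & $A_2G_2$ & $[2A_2,D_4]$ & $p\ge7$\\
5 & $F_4$ & $[E_6]$ & $p\ge13$\\
6 & $C_4$ & $[E_6(a_1)]$ & $p\ge11$\\ \hline
\end{longtable}

\begin{proof}
For $p=2$ the groups $C_\rho$ are $A_5$, $B_3T_1$ and $A_1A_2$. Irreducible
$H$-modules have dimension a power of $2$, so there are no irreducible $A_1$
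subgroups.

Let $p$ be odd. If $|C_G(X)|$ is even, then $X\le A_1A_5$, and Lemma
\ref{inv}(ii) gives rows 1 and 2. Suppose that it is odd. The even labels
$D_4(a_1)$, $A_4$, $D_5$ are excluded by (A), and $E_6(a_3)$ by (C). The labels
$E_6$ and $E_6(a_1)$ give rows 5 and 6. For $2A_2$ we have $C_\rho=G_2<D_4$, so the
only completion has label $D_4$. This gives row 4. It also accounts for the only
completion of $D_4$, where $C_\rho=A_2$.

For the label $A_2$ we have $C_\rho=A_2^2.2$, with the two factors interchanged.
A completion projects onto $\mathrm{SO}_3$ in each factor. It cannot be the
diagonal of $\mathrm{SO}_3^2$, since that class is fixed by the interchange. So it
is $\mathrm{SO}_3^2$. This gives row 3, and shows that $G$ induces every
transposition of the three factors of $Y$.

A graph automorphism preserves labels, and may be chosen to normalise $A_1A_5$.
It therefore fixes each class.
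\end{proof}

\section{Proof of Theorem \ref{E7}: $E_7$-irreducible $A_1$ subgroups}

\begin{theorem}\label{E7}
Table \ref{tE7} lists the classes of irreducible $A_1$ subgroups of $E_7$, each
exactly once.
\end{theorem}

\begin{longtable}{lllp{0.34\textwidth}}
\caption{$G=E_7$\label{tE7}}\\ \hline
ID & $M$ & $X$ & Conditions\\ \hline
1, 2 & $A_1D_6$ & $(1,5\ot1)$ & \\
3 & & $(1,2\ot1\ot1)$ & \\
4 & & $(1,10+0)$ & \\
5 & & $(1,8+2)$ & \\
6 & & $(1,6+4)$ & \\
7 & & $(1,6+0+\q)$ & the three twists of $1$ and $\q$ distinct, up to $S_3$\\
8 & & $(1,4+2+\q)$ & no summand $4^{[r]}+2^{[r]}$\\
9 & & $(1,4^{[r]}+2^{[r]}+\q)$ & the three twists of $1$ and $\q$ up to $S_3$, at
most one equal to $r$\\
10 & & $(1,2\ot2+2)$ & \\
11 & & $(1,2+2+2+2)$ & \\
12 & & diagonal in $A_1^7$ & $(*)$, up to $\mathrm{GL}_3(2)$\\
13 & & $(1,N_3+\q)$ & $p=2$\\
14 & & $(1,N_5)$ & $p=2$\\
15 & $G_2C_3$ & $[D_4,A_5'']$ & $p\ge7$\\
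16 & & $[D_4,2A_2,(3A_1)'']$, $[D_5(a_1)+A_1,2A_2]$ & $p\ge7$\\
17 & $A_1G_2$ & $[A_2+3A_1,A_6]$ & $p\ge7$\\
18 & $A_1F_4$ & $[(3A_1)'',E_6]$, $[E_7(a_2)]$ & $p\ge13$\\
19 & $A_1A_1$ & $[A_4+A_2,A_3+A_2+A_1]$ & $p\ge5$\\
20 & $A_1$ & $[E_7(a_1)]$ & $p\ge17$\\
21 & $A_1$ & $[E_7]$ & $p\ge19$\\ \hline
\end{longtable}

In \cite{Th16}, the second entries of rows 16 and 18 appear as the first entries
with two twists equal.

\begin{proof}
For $p=2$ the list of Section \ref{stwo} is as follows. When $C_\rho$ has a factor
$A_1$, the twist on it is free and we omit it.
\[
\begin{array}{lll}
\rho & C_\rho & \psi\ (\text{row},Z)\\ \hline
A_1 & D_6 & \q+\q+\q,\ N_1+\q+\q\ (12,\text{point});\quad N_3+\q\ (13,a_0);\\
 & & 1\ot1\ot1+\q,\ 1\ot1\ot1+N_1\ (13,a);\quad N_5\ (14,a_0)\\
2A_1 & A_1B_4 & \q+\q\ (12,\text{two points});\quad 2+2+\q\ (13,b);\\
 & & 1\ot1\ot1\ (13,a_0a);\quad 2+2+2+2\ (14,b)\\
(3A_1)'' & F_4 & \text{row 1}\ (12,\text{line});\quad
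 \text{row 2}\ (13,a_0b);\quad \text{row 3}\ (14,a_0b)\\
(3A_1)' & A_1C_3 & 1+1+1\ (12,\text{triangle});\quad 1+\q\ (13,ab)\\
4A_1 & C_3 & 1+1+1\ (12,\text{line and point});\quad 1+\q\ (13,a_0ab)
\end{array}
\]
The two $D_6$-classes of $1\ot1\ot1+\q$ correspond to the choice of which twist of
$\q$ belongs to $a_0$.

In row 12, condition $(*)$ allows exactly the five subsets $Z$ of the Fano plane
shown. Their stabilisers are $S_4$, $S_2\wr S_2$, $S_4$, $S_3$ and $S_3$, where the
first $S_4$ is the subgroup of $S_2\wr S_3$ induced by $D_6$. For a point, $(*)$
says that the three pairs collinear with it carry different pairs of twists, and
at most one is constant. For two points, it says that the other two pairs
collinear with their sum are non-constant and different. In the last three cases
it says that the twists are distinct on the four points off the line, on the
three further points of the sides, and on the three remaining points,
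respectively. These are the identifications and conditions for $\psi$.

Let $p$ be odd and $|C_G(X)|$ even. By Lemma \ref{a7}, $X\le A_1D_6$, and we apply
Lemma \ref{moves}. By \eqref{orth}, the $12$-dimensional modules with no
$8$-dimensional summand are those of rows 1--6, 10 and 11. These admit no move.
Every other module is $U+\q$ with $U$ of type (I), (II) or (III).

In type (I), moves permute the twists of the three $A_1$ factors of $J$. A second
trivial summand is avoided exactly when these are distinct, giving row 7.

In type (II), a move lets us assume that $U=4+2$. A module $3\ot1+\q$ is always
$D_6$-irreducible and has only one $8$-dimensional summand, so passing through it
creates no further identification. Thus the only moves that matter are those with
$U=4^{[r]}+2^{[r]}$. They permute the other three twists, and produce a repeated
summand exactly when two of these equal $r$. This gives rows 8 and 9.

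In type (III), $X$ is diagonal in $A_1^7$. Moves and $M$-conjugacy between such
subgroups are induced by $N_G(A_1^7)$. Each point of the Fano plane determines a
conjugate of $M$, whose three summands $\q$ are the pairs collinear with that
point. All seven modules are multiplicity-free exactly when $(*)$ holds. This
gives row 12.

Finally let $|C_G(X)|$ be odd. The even labels $A_4$ and $E_6(a_1)$ are excluded
by (A). The labels $(A_3+A_1)''$, $D_4(a_1)$ and $D_5$ are excluded by (B), since
their connected centralisers $B_3$, $A_1^3$ and $A_1^2$ are already attained in
$A_1D_6$. The labels $A_2$, $E_6(a_3)$, $E_7(a_3)$, $E_7(a_4)$ and $E_7(a_5)$ are
excluded by (C). The labels $E_7$, $E_7(a_1)$ and $E_7(a_2)$ have $C_\rho=1$ and
appear in the table. The remaining ten have connected $C_\rho$:
\[
\begin{array}{lll}
\text{label} & C_\rho & \text{possible completions}\\ \hline
(3A_1)'' & F_4<E_6 & \text{rows 10 and 11 of Table \ref{tF4}}\\
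A_2+3A_1 & G_2<A_6 & \text{principal }A_1\\
A_5'' & G_2<D_4 & \text{principal }A_1\\
D_4 & C_3 & 5;\quad 2\ot1\\
2A_2 & A_1G_2 & A_1\times(\text{principal }A_1);\quad\text{its diagonal}\\
E_6,\ A_6,\ D_5(a_1)+A_1 & A_1 & C_\rho\\
A_4+A_2,\ A_3+A_2+A_1 & A_1 & C_\rho
\end{array}
\]
The overgroups shown are the Levi subgroups $C_G(\lambda_\rho)'$, and they identify
the labels of the completions. The first three lines thus give
\[
[(3A_1)'',E_6],\quad[(3A_1)'',2A_2,D_4],\quad[A_2+3A_1,A_6],\quad[A_5'',D_4],
\]
all with trivial centraliser. These account for the completions of $D_4$, $E_6$
and $A_6$, and for the first completion of $2A_2$.

For $A_4+A_2$, a maximal torus of $C_\rho$ has centraliser $A_4A_2T_1$. So the
weighted diagram of $C_\rho$ is supported on the fifth node. The fifth fundamental
coweight is not in the coroot lattice, so the value there is $2$. Hence $C_\rho$
is adjoint with label $A_3+A_2+A_1$, giving row 19.

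For $2A_2$, the factor $A_1$ of $C_\rho$ has label $(3A_1)''$ and so is adjoint.
The diagonal completion therefore has trivial centraliser. By elimination its
label is $2A_2$ or $D_5(a_1)+A_1$. Its height is at least $10$, so it is the
latter. Every completion is now accounted for.
\end{proof}

\section{Proof of Theorem \ref{E8}: $E_8$-irreducible $A_1$ subgroups}

\begin{theorem}\label{E8}
Table \ref{tE8} lists the classes of irreducible $A_1$ subgroups of $E_8$, each
exactly once.
\end{theorem}

\begin{longtable}{lllp{0.4\textwidth}}
\caption{$G=E_8$\label{tE8}}\\ \hline
ID & $M$ & $X$ & Conditions\\ \hline
1, 2 & $D_8$ & $7\ot1$ & \\
3, 4 & & $3\ot3$ & \\
5 & & $5\ot1+\q$ & \\
6 & & $2\ot1\ot1+\q$ & \\
7 & & $4\ot2+0$ & \\
8, 9 & & $1\ot1\ot1\ot1$ & if $p=2$, only the class (ID 8) whose untwisted factor
has label $4A_1$\\
10 & & $14+0$ & \\
11 & & $12+2$ & \\
12 & & $10+4$ & \\
13 & & $10+0+\q$ & \\
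14 & & $8+6$ & \\
15 & & $8+2+\q$ & \\
16 & & $6+2\ot2$ & \\
17 & & $6+4+\q$ & \\
18 & & $6+0+\q+\q$ & the four twists of $\q+\q$ distinct, up to $S_4$\\
19 & & $6+2+2+2$ & \\
20 & & $4+4+4+0$ & \\
21 & & $4+4+2+2$ & \\
22 & & $4^{[r]}+2^{[s]}+3^{[t]}\ot1^{[u]}$ & $r\ne s$; the pairs $(r,s)$ and $(t,u)$
distinct, up to interchange\\
23 & & $4+2+\q+\q$ & no summand $4^{[r]}+2^{[r]}$\\
 & & $4^{[r]}+2^{[r]}+\q+\q$ & the four twists of $\q+\q$ up to $S_4$, not forming
two equal pairs, at most one equal to $r$\\
24 & & $2\ot2+2+\q$ & \\
25 & & $2+2+2+2+\q$ & \\
26 & & diagonal in $A_1^8$ & $(*)$, up to $\mathrm{AGL}_3(2)$\\
27 & & $N_3+\q+\q$ & $p=2$\\
28 & & $N_3+1\ot1\ot1$ & $p=2$; the two sets of three twists distinct, up to
interchange\\
29 & & $N_5+\q$ & $p=2$\\
30 & & $N_7$ & $p=2$\\
31--37 & $A_1E_7$ & $(1,X')$ & $X'$ a Frobenius twist, possibly trivial, of row
15--21 of Table \ref{tE7}, respectively\\
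38 & $G_2F_4$ & $[D_4,E_6]$ & $p\ge13$\\
39 & & $[D_4,2A_2,D_4]$ & $p\ge7$\\
40 & $A_1$ & $[E_8(a_2)]$ & $p\ge23$\\
41 & $A_1$ & $[E_8(a_1)]$ & $p\ge29$\\
42 & $A_1$ & $[E_8]$ & $p\ge31$\\ \hline
\end{longtable}

\begin{proof}
For $p=2$ the list of Section \ref{stwo} is as follows.
\[
\begin{array}{lll}
\rho & C_\rho & \psi\ (\text{row},Z)\\ \hline
A_1 & E_7 & \text{row 12}\ (26,a);\quad\text{row 13}\ (27,a);\quad
 \text{row 14}\ (29,a)\\
2A_1 & B_6 & \q+\q+\q\ (26,aa);\quad 2+2+\q+\q\ (27,b);\\
 & & \q+1\ot1\ot1\ (27,aa);\quad 2+2+1\ot1\ot1\ (28,b);\\
 & & 2+2+2+2+\q\ (29,b);\quad 2+2+2+2+2+2\ (30,b)\\
3A_1 & A_1F_4 & \text{row 1}\ (26,aaa);\quad\text{row 2}\ (27,ab);\quad
 \text{row 3}\ (29,ab)\\
4A_1 & C_4 & 1+1+1+1\ (26,aaaa);\quad 1+1+\q\ (27,aab);\\
 & & \q+\q\ (28,bb);\quad 1\ot1\ot1\ (8)
\end{array}
\]
For the last entry, take $\rho$ in a Levi subgroup $A_7$ of $G$ lying in $D_8$. It
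acts on the natural module as eight copies of $1$, so $\rho(H)C_\rho$ is a tensor
product subgroup $A_1C_4<D_8$. In the entry $(28,bb)$ the two summands $\q$ must be
non-isomorphic, which is why the two sets of twists in row 28 must differ.

In row 26, condition $(*)$ forces $Z$ to be affinely independent, so $|Z|$
determines its orbit. For $|Z|=1,2,3,4$ the stabiliser is $\mathrm{GL}_3(2)$,
$S_2\wr S_3$, $S_4$, $S_4$. For $|Z|=1$, condition $(*)$ becomes $(*)$ for $E_7$.
For $|Z|=2$, it says that the other three pairs parallel to $Z$ carry non-constant
and different pairs of twists. For $|Z|=3$ or $4$, it says that the twists are
distinct on the four points off the plane of $Z$, or off $Z$, respectively. These
are the identifications and conditions for $\psi$.

Let $p$ be odd and $X\le D_8$. We apply Lemma \ref{moves}. By \eqref{orth}, the
$16$-dimensional modules with no $8$-dimensional summand are those of rows 1--16,
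19, 20, 24 and 25, together with row 17 when $\q$ is irreducible. These admit no
move. In all other cases $X\le D_4^2$, and we go through the types of its two
projections. Note that a module with an irreducible summand $3\ot1$ splits as
$8+8$ in only one way, so passing through it creates no further identification.

(I, I) is impossible, as it has two trivial summands. In (I, II), moves identify
$6+0+3\ot1$ with $6+0+4+2$, which completes row 17. In (I, III), moves permute the
four twists, and these must be distinct. This is row 18.

In (II, II), suppose first that some move makes both halves of shape $4+2$. Then
$X$ is in row 21. Further moves return this module or give one with a summand
$3\ot1$. The latter is multiplicity-free, because the two summands $4$ have
different twists. If there is no such move, the three modules are
\[
4^{[r]}+2^{[s]}+3^{[t]}\ot1^{[u]},\qquad
3^{[r]}\ot1^{[s]}+4^{[t]}+2^{[u]},\qquad
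3^{[r]}\ot1^{[s]}+3^{[t]}\ot1^{[u]},
\]
with $r\ne s$ and $t\ne u$. They are all multiplicity-free exactly when
$(r,s)\ne(t,u)$. This is row 22.

In (II, III), we may assume that the module is $4+2+\q+\q$. It is
multiplicity-free, so the four twists of $\q+\q$ do not form two equal pairs. Hence
every module $3\ot1+\q+\q$ obtained from it is multiplicity-free. The only other
moves are those at a summand $4^{[r]}+2^{[r]}$. They permute the four remaining
twists, and produce a repeated summand exactly when two of these equal $r$. This
is row 23.

In (III, III), $X$ is diagonal in $A_1^8$, and moves and $M$-conjugacy are induced
by $N_G(A_1^8)$. Each non-zero $d\in\mathbb F_2^3$ determines a conjugate of $D_8$,
whose four summands $\q$ are the pairs $\{x,x+d\}$. All seven modules are
multiplicity-free exactly when $(*)$ holds. This is row 26.

Next let $X\le A_1E_7$. If its projection to $E_7$ lies in $A_1D_6$, then
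$X\le A_1^2D_6<D_8$. Otherwise the projection comes from rows 15--21 of Table
\ref{tE7}, and its centraliser in the adjoint group $E_7$ has odd order. Lemma
\ref{inv}(ii) then gives rows 31--37.

Finally let $|C_G(X)|$ be odd. The even labels $D_5+A_2$ and $D_7(a_1)$ are
excluded by (A). The labels $D_4(a_1)$ and $D_5$ have connected centralisers $D_4$
and $B_3$, attained in $D_8$. The labels $A_4+A_2$ and $A_6$ have connected
centraliser $A_1^2$, attained in $A_1E_7$. These four are excluded by (B). Case
(C) excludes $A_2$, $A_4$, $D_4(a_1)+A_2$, $D_4+A_2$, $E_6(a_3)$, $E_6(a_1)$, and
the eight distinguished labels other than those of rows 40--42.

There remain $E_6$, $2A_2$ and $D_4$. For $E_6$ we have $C_\rho=G_2<D_4$, which
gives row 38. For $2A_2$ we have $C_\rho=G_2^2.2$, where $G_2^2<D_7$ and the two
factors are interchanged. A completion projects to a principal $A_1$, of label
$D_4$, in each $G_2$. As in the proof of Theorem \ref{E6}, the interchange rules
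out the diagonal, and we obtain row 39. For $D_4$ we have $C_\rho=F_4$, so by
Theorem \ref{F4} there are at most two completions. They are the ones in rows 38
and 39. This proves Theorem \ref{E8}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
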